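\documentclass[12pt, reqno, a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb, mathrsfs, mathtools, enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Loc}{\mathbf{Loc}}
\newcommand{\Frm}{\mathbf{Frm}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Si}{\mathbb{S}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathscr{P}}
\newcommand{\Pf}{\mathscr{P}_{\mathrm{fin}}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\AC}{\mathbf{AC}}
\newcommand{\code}[1]{\ulcorner #1\urcorner}
\newcommand{\tv}[1]{[\![#1]\!]}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\pts}{\mathbf{pt}}
\DeclareMathOperator{\Fix}{Fix}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
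\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Reflexive objects and the category of locales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Sierpi\'nski locale has exactly three endomorphisms, and each of its infinite powers is a reflexive object, i.e.\ a model of the untyped $\lambda$-calculus. We show that these two properties determine the theory of frames: if an object $S$ of any category has them, then the morphisms $S^I\to S$ form the free frame on $I$. Hence the category of locales is, up to equivalence, the unique category whose opposite is monadic over sets by way of such an object. The axioms assume no order, no infinitary operations, no continuity and no sufficiency of points. Characterisations of sober spaces and of continuous lattices follow.

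These results use the axiom of choice. We also characterise the category of locales, and each of its slices, in the internal logic of any topos with a natural numbers object. There, Scott continuity is derived from invariance under permutations.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Several categories of spaces are known to be determined, up to equivalence, by a list of categorical properties. After Lawvere's axioms for sets~\cite{Lawvere1964} and Schlomiuk's for topological spaces~\cite{Schlomiuk}, Marra and Reggio~\cite{MR} treated compact Hausdorff spaces, and Marqu\`es and Reggio~\cite{MaRe} compact ordered spaces. All these results rely on points. The point-free question was taken up by Borlido, Karazeris, Reggio and Tsamis~\cite{BKRT}, who gave constructive conditions under which a pretopos embeds into the category of compact Hausdorff locales. Their key hypothesis, filtrality, asks that enough lattices of subobjects be dual to Stone frames. Thus frames are present in the axioms from the outset.

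In this paper we turn to the category $\Loc$ of \emph{all} locales, and characterise it by axioms in which frames do not appear. The axioms abstract three familiar facts about the Sierpi\'nski locale $\Si$. The functor $\Loc(-,\Si)\colon\Loc^\op\to\Set$ is monadic; $\Si$ has exactly three endomorphisms; and every infinite power $D$ of $\Si$ is \emph{reflexive}, meaning that the exponential $D^D$ exists and is a retract of $D$. The last fact underlies the graph model of the $\lambda$-calculus, due to Plotkin and Scott~\cite{Scott1976}.

Let $S$ be an object of a category $\C$ which admits all set-indexed powers and has exactly three endomorphisms. Assuming the axiom of choice, our main results state that:
\begin{itemize}
\item if each exponential $S^{S^I}$ exists and is a retract of some power of $S$, then the sets $\C(X,S)$ are frames, naturally in $X$ (Theorem~\ref{t:frames});
\item if the infinite powers of $S$ are reflexive, then $\C(S^I,S)$ is the free frame on $I$ (Theorem~\ref{t:gap});
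\item if in addition $\C(-,S)$ is monadic, then $\C\simeq\Loc$ (Theorem~\ref{t:main}).
\end{itemize}
The hypotheses treat the two points of $S$ alike. The asymmetry between arbitrary unions and finite intersections, on which the notion of topology rests, is part of the conclusion.

Constructive validity is a central concern of~\cite{BKRT}, and we also give a characterisation of $\Loc$, and of its slices $\Loc/B$, that holds in any topos with a natural numbers object (Theorem~\ref{t:constructive}). In that result the lattice structure of $S$ and its joins are assumed, and the retractions are required to respect permutations of the index set. Again, no continuity or compactness is postulated. The condition on permutations cannot be omitted in the absence of choice (Example~\ref{ex:fraenkel}). We do not address the separate problem, left open in~\cite{BKRT}, of recognising compact Hausdorff locales among pretoposes.

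The closest earlier work consists of two axiomatic approaches based on the Sierpi\'nski object. Townsend's \emph{categories of spaces} support a large part of locale theory, but they are closed under passing to actions of an internal group~\cite{Townsend}, so their axioms do not determine $\Loc$. Taylor's Abstract Stone Duality~\cite{Taylor2000,Taylor2006} captures computably based locally compact spaces, and takes as axioms the lattice structure, Phoa's principle (cf.~\cite{Hyland}) and Scott continuity. The passage from those axioms to normal forms, in Proposition~\ref{p:free} below, is familiar from that work. Our contribution is to derive them. Of course, Linton's theorem~\cite{Linton} describes $\Loc$ once the theory of frames is prescribed; we know of no earlier characterisation from which that theory is obtained.

\vspace{0.5em}
The article is organised as follows. Section~\ref{s:prelim} collects background on frames and monadicity. In Section~\ref{s:codings} we introduce \emph{codings}, which isolate what we use of reflexivity, and obtain the finitary lattice operations. In Section~\ref{s:joins} we obtain arbitrary joins, by means of Fodor's pressing-down lemma. Section~\ref{s:main} contains the proof of Scott continuity and the characterisation of $\Loc$, and Section~\ref{s:constructive} its constructive counterpart. Finally, Section~\ref{s:spaces} deals with continuous lattices and sober spaces.

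\subsection*{Notation}
Results marked with $\AC$ are proved in classical set theory with the axiom of choice. Unless otherwise specified, the others hold in the internal logic of any topos with a natural numbers object, large categories being read as indexed categories. All categories are locally small, and $\one$ denotes a terminal object. For a set $I$, we write $\Pf(I)$ for the set of its Kuratowski-finite subsets, $I^*$ for the set of finite lists in $I$, and $|w|\in\Pf(I)$ for the set of entries of a list $w$. An ordinal is the set of its predecessors.

\section{Preliminaries}\label{s:prelim}

\subsection{Frames and locales}
We refer to \cite[\S C1]{Elephant} for the constructive theory of frames. The category $\Loc$ is the opposite of the category $\Frm$ of frames, $OX$ is the frame of a locale $X$, and $\Omega$ is the initial frame. Given a frame $A=OB$, an \emph{$A$-frame} is an object of $A/\Frm\simeq(\Loc/B)^\op$. The category of $A$-frames is monadic over $\Set$. We write $A[I]$ for the free $A$-frame on generators $(x_i)_{i\in I}$, and $x_F\coloneqq\bigwedge_{i\in F}x_i$ for $F\in\Pf(I)$.

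A proposition $p$ determines an element $\tv{p}\coloneqq\bigvee\{1\mid p\}$ of any frame, and $\tv{p}\wedge c=\bigvee\{c\mid p\}$. For $a\subseteq I$, we let $\chi_a\coloneqq(\tv{i\in a})_{i\in I}$.

\begin{lemma}\label{l:normal}
Every element of $A[I]$ has the form $\bigvee_{F}m(F)\wedge x_F$ for a unique monotone map $m\colon\Pf(I)\to A$. The homomorphism of $A$-frames $A[I]\to A$ sending $x$ to $\chi_E$, for $E\in\Pf(I)$, takes this element to $m(E)$.
\end{lemma}

\begin{proof}
The joins of elements $c\wedge x_F$ with $c\in A$ form a sub-$A$-frame containing the generators. Hence any $f\in A[I]$ has the stated form, with $m(F)\coloneqq\bigvee\{c\in A\mid c\wedge x_F\leq f\}$. For any monotone $m$, evaluation at $\chi_E$ gives $\bigvee_F m(F)\wedge\tv{F\subseteq E}=m(E)$, which also proves uniqueness.
\end{proof}

The \emph{Sierpi\'nski locale} $\Si$ corresponds to the free frame on one generator. Thus $\Loc(X,\Si)\cong OX$ and $O(\Si^I\times X)\cong (OX)[I]$, naturally in $X$.

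\subsection{Operations and monadicity}
Throughout, $S$ is an object of a category $\C$ in which all set-indexed powers $S^I$ exist. We set
\[
L(I)\coloneqq\C(S^I,S)\quad\text{and}\quad A\coloneqq L(\emptyset)=\C(\one,S).
\]
Elements of $L(I)$ are called \emph{$I$-ary operations}, and elements of $A$ \emph{points}. We write operations as terms $f(x)$, where $x=(x_i)_{i\in I}$ is the family of projections, and composition as substitution. Points are also regarded as constant operations. An operation induces a function $A^I\to A$, but we do not assume that it is determined by this function.

The functor $\C(-,S)\colon\C^\op\to\Set$ has the left adjoint $I\mapsto S^I$, and the induced monad is $L$. If this functor is monadic, we call $S$ an \emph{algebraic cogenerator}. Assuming choice, this happens precisely when $\C^\op$ is Barr-exact, $S$ is injective with respect to regular monomorphisms, and every object admits a regular monomorphism into a power of $S$; see~\cite{Linton} and \cite[\S 4.4]{Borceux}.

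\section{Codings and intervals}\label{s:codings}

\subsection{Self-coding objects}

\begin{definition}
A \emph{coding} of a set $I$ by a set $K$ is a pair of natural transformations
\[
s\colon\C(S^I\times-,S)\to\C(-,S^K),\qquad r\colon\C(-,S^K)\to\C(S^I\times-,S)
\]
between presheaves on the full subcategory of powers of $S$, such that $r\cdot s$ is the identity. The object $S$ is \emph{self-coding} if every set admits a coding by some set.
\end{definition}

If the exponential $S^{S^I}$ exists and is a retract of $S^K$, then $I$ is coded by $K$. Given a coding, let $u\in L(I+K)$ be the image under $r$ of the identity of $S^K$. For $f\in L(I)$, call $\code{f}\coloneqq s(f)\in A^K$ the \emph{code} of $f$. For $h\in L(I+J)$, let $\hat h_k\in L(J)$ be the $k$-th component of $s(h)\colon S^J\to S^K$. By naturality of $r$ and $s$,
\begin{align}
f(x)&=u(x,\code{f}),\label{eq:decode}\\
\code{h(x,a)}_k&=\hat h_k(a)\qquad\text{for all $a\in A^J$ and $k\in K$.}\label{eq:param}
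\end{align}
In particular, distinct operations have distinct codes.

\begin{lemma}[$\AC$]\label{l:reflexive}
If the infinite powers of $S$ are reflexive, then $S$ is self-coding and every infinite set is coded by itself.
\end{lemma}

\begin{proof}
Let $I$ be infinite and $D\coloneqq S^I$. As $S$ is a retract of $D$, the presheaf $\C(D\times-,S)$ is a retract of $\C(D\times-,D)\cong\C(-,D^D)$, hence of $\C(-,D)$. If $I$ is finite and non-empty, then $S^I$ is a retract of $S^\N$, so $I$ is coded by $\N$. The empty set is coded by a singleton.
\end{proof}

\begin{example}\label{ex:loc}
Let $\C=\Loc/B$ and $S=B\times\Si$. Then $\C(X,S)\cong OX$, so $S$ is an algebraic cogenerator, and $\C(S^I\times X,S)\cong(OX)[I]$. By Lemma~\ref{l:normal}, the maps
\[
s\Big(\bigvee_F m(F)\wedge x_F\Big)\coloneqq(m(|w|))_{w\in I^*},\qquad r(b)\coloneqq\bigvee_{w\in I^*}b_w\wedge x_{|w|}
\]
exhibit $\C(S^I\times X,S)$ as a retract of $\C(X,S^{I^*})$, naturally in all $X\in\C$. This is a coding of $I$ by $I^*$, with $\code{f}_w=f(\chi_{|w|})$. Taking $I$-th powers and splitting an idempotent, we see that for $D=S^I$ the exponential $D^D$ exists and is a retract of $S^{I^*\times I}$. Assuming choice, $I^*\times I\cong I$ for infinite $I$, so the infinite powers of $S$ are reflexive.
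\end{example}

Codings allow us to transfer properties of endomorphisms to operations with parameters.

\begin{lemma}\label{l:cases}
Let $S$ be self-coding, and let $0,1\in A$ be such that endomorphisms of $S$ agreeing at $0$ and $1$ are equal. If $g,h\in L(I+1)$ satisfy $g(x,0)=h(x,0)$ and $g(x,1)=h(x,1)$, then $g=h$.
\end{lemma}

\begin{proof}
Fix a coding of $I$. By eq.~\eqref{eq:param}, the endomorphisms $\hat g_k$ and $\hat h_k$ agree at $0$ and $1$ for each $k$. Hence $s(g)=s(h)$, and $s$ is injective.
\end{proof}

\subsection{Intervals}

\begin{definition}
An \emph{interval} is an object $S$ equipped with the structure $(0,1,\wedge,\vee)$ of an internal bounded distributive lattice, such that every endomorphism $e$ of $S$ satisfies
\[
e(y)=e(0)\vee(y\wedge e(1)).
\]
\end{definition}

If $S$ is an interval, each $\C(X,S)$ is a distributive lattice, and we order families in it componentwise. Endomorphisms $e$ of an interval satisfy $e(0)\leq e(1)$ and are determined by these two values, so Lemma~\ref{l:cases} applies. The first item below is known as Phoa's principle.

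\begin{proposition}\label{p:phoa}
The following statements hold for any self-coding interval $S$:
\begin{enumerate}[label=\textup{(}\alph*\textup{)}]
\item\label{i:phoa} Every $h\in L(I+1)$ satisfies $h(x,y)=h(x,0)\vee(y\wedge h(x,1))$.
\item\label{i:mono} If $f\in L(I)$ and $a\leq b$ in $\C(X,S)^I$, then $f(a)\leq f(b)$.
\item\label{i:codes} For any coding of $I$ and $f,g\in L(I)$, we have $f\leq g$ if, and only if, $\code{f}\leq\code{g}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a coding of $I$. For $h\in L(I+1)$, write $h_0\coloneqq h(x,0)$ and $h_1\coloneqq h(x,1)$. Since $\hat h_k(0)\leq\hat h_k(1)$ for all $k$, eq.~\eqref{eq:param} gives
\begin{equation}\label{eq:path}
\code{h_0}\leq\code{h_1}.
\end{equation}
Applied to $f(x)\vee(y\wedge g(x))$, this shows that $f\leq g$ implies $\code{f}\leq\code{g}$.

\ref{i:phoa} Applying eq.~\eqref{eq:path} to $h_0(x)\wedge h(x,y)$, we get $\code{h_0}\leq\code{h_0\wedge h_1}\leq\code{h_0}$. Thus $h_0=h_0\wedge h_1$, i.e.\ $h_0\leq h_1$. The two sides of the claimed identity therefore agree for $y=0$ and for $y=1$, and we conclude by Lemma~\ref{l:cases}.

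\ref{i:mono} By~\ref{i:phoa}, applied to $f(x\vee(y\wedge x'))\in L(I+I+1)$, we have $f(x)\leq f(x\vee x')$. Now substitute $a$ for $x$ and $b$ for $x'$.

\ref{i:codes} One direction was proved above. The other follows from eq.~\eqref{eq:decode} and~\ref{i:mono}.
\end{proof}

\begin{proposition}[$\AC$]\label{p:three}
Let $S$ be self-coding with exactly three endomorphisms. Then $S$ has exactly two points and, whichever way these are labelled $0$ and $1$, they are the bounds of an interval structure on $S$.
\end{proposition}

\begin{proof}
The three-element set $L(1)$ embeds into a power of $A$, so there are at least two points. Hence the identity of $S$ is not constant. Distinct points give distinct constant endomorphisms, so $A=\{0,1\}$ and $L(1)=\{0,y,1\}$. By Lemma~\ref{l:cases} and induction, operations of finite arity are determined by their values on points.

Every operation $f$ is monotone on points, for the order $0<1$. Indeed, given $a\leq b$ in $\{0,1\}^I$, let $t_i(y)$ be the constant $a_i$ if $a_i=b_i$, and $y$ otherwise. The endomorphism $f(t(y))$ is constant or the identity, so $f(a)=f(t(0))\leq f(t(1))=f(b)$.

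Now fix a coding of $\{1,2\}$ by a set $K$. For each $k\in K$, one of the four operations $t_k(y,z)\in\{0,1,y,z\}$ satisfies $t_k(1,0)=\code{x_1}_k$ and $t_k(0,1)=\code{x_2}_k$. By eq.~\eqref{eq:decode}, the operation $m(x_1,x_2,y,z)\coloneqq u(x_1,x_2,t(y,z))$ satisfies
\[
m(x_1,x_2,1,0)=x_1\quad\text{and}\quad m(x_1,x_2,0,1)=x_2.
\]
Define $x\wedge y\coloneqq m(x,0,y,0)$ and $x\vee y\coloneqq m(x,1,1,y)$. For each point $a$ we have $a\wedge1=a=a\vee0$ and, by monotonicity,
\[
a\wedge0\leq m(a,0,0,1)=0\quad\text{and}\quad a\vee1\geq m(a,1,0,1)=1.
\]
So $\wedge$ and $\vee$ induce minimum and maximum on $\{0,1\}$. The identities defining an interval involve finitely many variables and hold on points, hence they hold.
\end{proof}

\section{Arbitrary joins and the functor into $\Loc$}\label{s:joins}

\subsection{Complete intervals}

\begin{definition}
An \emph{$I$-ary join} on an interval $S$ is an operation $j\in L(I)$ such that $j(0)=0$ and $x_i\leq j(x)$ for all $i\in I$. Dually, an \emph{$I$-ary meet} is an operation $m\in L(I)$ such that $m(1)=1$ and $m(x)\leq x_i$ for all $i\in I$. The interval is \emph{complete} if it has $I$-ary joins for all sets $I$.
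\end{definition}

\begin{lemma}\label{l:frames}
Let $S$ be a self-coding interval with an $I$-ary join $j$. For all $a\in\C(X,S)^I$ and $b\in\C(X,S)$, the morphism $j(a)$ is the supremum of the $a_i$, and $b\wedge j(a)=j(b\wedge a)$. In particular, if $S$ is complete then $A$ is a frame and $\C(-,S)$ lifts to a functor
\[
O\colon\C^\op\to A/\Frm.
\]
\end{lemma}

\begin{proof}
The endomorphism $e(y)\coloneqq j((y)_{i\in I})$ vanishes at $0$, so $e(y)\leq y$. If $a_i\leq b$ for all $i$, then $j(a)\leq e(b)\leq b$ by Proposition~\ref{p:phoa}\ref{i:mono}. The identity $y\wedge j(x)=j(y\wedge x)$ holds for $y=0$ and $y=1$, hence it holds by Lemma~\ref{l:cases}. Finally, precomposition with any morphism, in particular with $X\to\one$, commutes with all operations.
\end{proof}

\begin{example}\label{ex:interval}
By Lemma~\ref{l:normal}, the object $B\times\Si$ of $\Loc/B$ is a complete interval.
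\end{example}

\subsection{The existence of joins}
In the rest of this section we assume the axiom of choice, and $S$ is self-coding with exactly three endomorphisms. We label its points, so that $S$ is an interval by Proposition~\ref{p:three}, and abbreviate $f(\chi_a)$ to $f(a)$ for $a\subseteq I$. Exchanging the labels reverses the order, and so exchanges joins with meets.

Let $\lambda$ be an infinite cardinal. A \emph{jump at $\lambda$} is an operation $\phi\in L(\lambda)$ such that $\phi(\lambda)=1$ and $\phi(\alpha)=0$ for all ordinals $\alpha<\lambda$. The next lemma adapts the folklore observation that a discontinuous monotone function generates an infinitary lattice operation; see~\cite{CZ} for a systematic study of Boolean operations of countable arity.

\begin{lemma}[$\AC$]\label{l:jump}
Let $f\in L(I)$ and let $(a_\alpha)_{\alpha<\lambda}$ be a sequence of subsets of $I$.
\begin{enumerate}[label=\textup{(}\alph*\textup{)}]
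\item\label{i:jump} If the sequence is increasing, $f(a_\alpha)=0$ for all $\alpha$, and $f(\bigcup_\alpha a_\alpha)=1$, then there is a jump at $\lambda$.
\item\label{i:up} Suppose $\lambda$ is the least cardinal for which there is no $\lambda$-ary meet. If the sequence is increasing and $f(a_\alpha)=0$ for all $\alpha$, then $f(\bigcup_\alpha a_\alpha)=0$.
\item\label{i:down} Suppose $\lambda$ is the least cardinal for which there is no $\lambda$-ary join. If the sequence is decreasing and $f(a_\alpha)=1$ for all $\alpha$, then $f(\bigcap_\alpha a_\alpha)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{i:jump} For $i\in\bigcup_\alpha a_\alpha$, let $t_i(y)\coloneqq y_\alpha$ where $\alpha$ is least with $i\in a_\alpha$. For the other $i$, let $t_i(y)\coloneqq0$. Then $\phi(y)\coloneqq f(t(y))$ satisfies $\phi(\lambda)=1$ and $\phi(\alpha)\leq f(a_\alpha)=0$.

\ref{i:up} Otherwise there is a jump $\phi$ at $\lambda$. As meets of arity less than $\lambda$ exist, we can form
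\[
m(y)\coloneqq\phi\Big(\big(\bigwedge_{\beta\leq\alpha}y_\beta\big)_{\alpha<\lambda}\Big).
\]
We have $m(\lambda)=1$ and $m(\lambda\setminus\{\beta\})=\phi(\beta)=0$ for each $\beta<\lambda$. So substituting $1$ for all variables but $y_\beta$ in $m$ yields the identity endomorphism, and $m(y)\leq y_\beta$ by Proposition~\ref{p:phoa}\ref{i:mono}. Thus $m$ is a $\lambda$-ary meet, a contradiction.

\ref{i:down} This is~\ref{i:up} for the opposite labelling.
\end{proof}

We can now prove our first main result.

\begin{theorem}[$\AC$]\label{t:frames}
Let $S$ be a self-coding object with exactly three endomorphisms. For at least one labelling of its points, $S$ is a complete interval. Hence $\C(-,S)$ determines a functor $\C\to\Loc$.
\end{theorem}

\begin{proof}
We must show that $S$ has joins of all arities or meets of all arities. Suppose not. Let $\mu$ be the least cardinal with no $\mu$-ary join, and $\kappa$ the least cardinal with no $\kappa$-ary meet. Both are infinite, and both are regular because a join of joins is a join, and dually. Exchanging the labels if necessary, we may assume $\kappa\leq\mu$.

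We first show that there is a jump at $\mu$. Fix a coding of $\mu$ by a set $K$. The operations
\[
j_\alpha(x)\coloneqq\bigvee_{\beta<\alpha}x_\beta\qquad(\alpha<\mu)
\]
form an increasing sequence in $L(\mu)$. By Proposition~\ref{p:phoa}\ref{i:codes}, their codes form an increasing sequence of subsets $b_\alpha\subseteq K$. Let $b$ be its union. For all $\alpha<\mu$,
\[
u(x,b)\geq u(x,b_{\alpha+1})=j_{\alpha+1}(x)\geq x_\alpha.
\]
Since $u(x,b)$ cannot be a $\mu$-ary join, $u(0,b)=1$. But $u(0,b_\alpha)=j_\alpha(0)=0$ for all $\alpha$. So Lemma~\ref{l:jump}\ref{i:jump} provides a jump $\phi$ at $\mu$.

By Lemma~\ref{l:jump}\ref{i:up} there is no jump at $\kappa$, hence $\kappa<\mu$. The set $E$ of ordinals $\alpha<\mu$ of cofinality $\kappa$ is therefore stationary in $\mu$. Let $\alpha\in E$. As $\gamma$ runs through an increasing cofinal sequence in $\alpha$ of length $\kappa$, the sets $\gamma\cup(\mu\setminus\alpha)$ increase to $\mu$. Since $\phi(\mu)=1$, Lemma~\ref{l:jump}\ref{i:up} yields $\gamma(\alpha)<\alpha$ such that
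\[
\phi\big(\gamma(\alpha)\cup(\mu\setminus\alpha)\big)=1.
\]
Fodor's lemma \cite[Theorem~8.7]{Jech} states that a regressive function on a stationary subset of a regular uncountable cardinal is constant on a stationary set. So there is $\gamma<\mu$ such that $\phi(\gamma\cup(\mu\setminus\alpha))=1$ for unboundedly many $\alpha<\mu$, and hence, by monotonicity, for all $\alpha<\mu$. These sets form a decreasing sequence of length $\mu$ with intersection $\gamma$. By Lemma~\ref{l:jump}\ref{i:down} we get $\phi(\gamma)=1$, contradicting the fact that $\phi$ is a jump.
\end{proof}

\section{A characterisation of the category of locales}\label{s:main}

It remains to show that there are no operations other than those of frames.

\subsection{Finitary intervals}
Let $S$ be a complete self-coding interval. By Lemma~\ref{l:frames}, each $L(I)$ is an $A$-frame. For $f\in L(I)$, put
\[
f^\flat(x)\coloneqq\bigvee_{F\in\Pf(I)}f(\chi_F\wedge x).
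\]
By monotonicity, $f^\flat\leq f$. We call $S$ \emph{finitary} if $f=f^\flat$ for all operations $f$. This is a point-free form of Scott continuity.

\begin{proposition}\label{p:free}
Let $S$ be a finitary complete self-coding interval, and let $B$ be the locale with $OB=A$. For every set $I$, the homomorphism $A[I]\to L(I)$ sending the generators to the projections is an isomorphism. If $S$ is also an algebraic cogenerator, then $O$ yields an equivalence $\C\simeq\Loc/B$ sending $S$ to $B\times\Si$.
\end{proposition}

\begin{proof}
The homomorphism commutes with evaluation at each $\chi_E$, so it is injective by Lemma~\ref{l:normal}. For surjectivity, as $f=f^\flat$, it suffices to show that each $f(\chi_F\wedge x)$ lies in its image. Write $F=\{i_1,\dots,i_n\}$ and consider the $n$-ary operation
\[
g(y_1,\dots,y_n)\coloneqq f\Big(\big(\bigvee_{k=1}^n\tv{i=i_k}\wedge y_k\big)_{i\in I}\Big).
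\]
Since $\tv{i=i_k}\wedge x_{i_k}=\tv{i=i_k}\wedge x_i$, we have $f(\chi_F\wedge x)=g(x_{i_1},\dots,x_{i_n})$. By $n$ applications of Proposition~\ref{p:phoa}\ref{i:phoa}, $g$ is a lattice polynomial with coefficients in $A$, as required.

The maps $A[I]\to L(I)$ are the components of the monad morphism induced by $O$. Hence, if $\C(-,S)$ is monadic, $O$ is a functor between monadic categories over $\Set$ that induces an isomorphism of monads, and so is an equivalence. It sends $S$ to $L(1)\cong A[1]$.
\end{proof}

\subsection{Counting operations}
If $S$ is not finitary, it has many operations. The proof uses the classical construction of almost disjoint families from the branches of a tree.

\begin{proposition}[$\AC$]\label{p:count}
Let $S$ be a complete self-coding interval that is not finitary. Then $L(\theta)$ has at least $2^{2^\theta}$ elements for arbitrarily large cardinals $\theta$.
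\end{proposition}

\begin{proof}
As before, we write $f(a)$ for $f(\chi_a)$. We claim that the failure can be seen on points, i.e.\ that some operation $f\in L(I)$ violates the equation
\begin{equation}\label{eq:pointwise}
f(I)=\bigvee_{F\in\Pf(I)}f(F).
\end{equation}
Suppose all operations satisfy it. Given $g\in L(I)$, fix a coding of $I$ and let $h(x,y)\coloneqq g(y\wedge x)\in L(I+I)$. Using eq.~\eqref{eq:param}, eq.~\eqref{eq:pointwise} for $\hat h_k$, and Proposition~\ref{p:phoa}\ref{i:codes}, we obtain
\[
\code{g}_k=\hat h_k(I)=\bigvee_F\hat h_k(F)=\bigvee_F\code{g(\chi_F\wedge x)}_k\leq\code{g^\flat}_k
\]
for all $k$. So $g\leq g^\flat$ and $S$ is finitary. This proves the claim.

Let $f$ violate eq.~\eqref{eq:pointwise}, and let $c\in A$ be the right-hand side, so that $f(I)\nleq c$. Choose $a\subseteq I$ of least cardinality $\lambda$ such that $f(a)\nleq c$; then $\lambda$ is infinite. Substituting $0$ for the variables outside $a$ and enumerating $a$, we obtain $\phi\in L(\lambda)$ such that
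\[
\phi(\lambda)\nleq c\quad\text{and}\quad\phi(\alpha)\leq c\ \text{ for all }\alpha<\lambda.
\]

Given any infinite cardinal $\nu_0$, let $\nu_{\alpha+1}\coloneqq2^{\nu_\alpha}$, take suprema at limit ordinals, and put $\theta\coloneqq\nu_\lambda$. The set $T\coloneqq\{(\alpha,Z)\mid\alpha<\lambda,\ Z\subseteq\nu_\alpha\}$ has cardinality $\theta$. For $X\subseteq\theta$, define
\[
p_X\coloneqq\{(\alpha,X\cap\nu_\alpha)\mid\alpha<\lambda\}\subseteq T,\qquad\phi_X(x)\coloneqq\phi\big((x_{(\alpha,X\cap\nu_\alpha)})_{\alpha<\lambda}\big)\in L(T).
\]
Then $\phi_X(p_Y)=\phi(\{\alpha<\lambda\mid X\cap\nu_\alpha=Y\cap\nu_\alpha\})$. The argument of $\phi$ is $\lambda$ if $X=Y$, and an ordinal less than $\lambda$ otherwise. Hence, for every $\mathcal X\subseteq\P(\theta)$,
\[
\Big(\bigvee_{X\in\mathcal X}\phi_X\Big)(p_Y)\nleq c\ \Longleftrightarrow\ Y\in\mathcal X.
\]
So these $2^{2^\theta}$ joins are distinct elements of $L(T)\cong L(\theta)$.
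\end{proof}

\begin{theorem}[$\AC$]\label{t:gap}
Let $S$ be a self-coding object with exactly three endomorphisms. Exactly one of the following statements holds:
\begin{enumerate}[label=\textup{(}\arabic*\textup{)}]
\item\label{i:free} For a suitable labelling of its points, $S$ is a complete interval and each $\C(S^I,S)$ is the free frame on the projections.
\item\label{i:many} $\C(S^\theta,S)$ has at least $2^{2^\theta}$ elements for arbitrarily large cardinals $\theta$.
\end{enumerate}
Moreover, any object with exactly three endomorphisms whose infinite powers are reflexive satisfies~\ref{i:free}.
\end{theorem}

\begin{proof}
By Theorem~\ref{t:frames}, we may regard $S$ as a complete interval, with $A=\{0,1\}$. If it is finitary then~\ref{i:free} holds by Proposition~\ref{p:free}; if not,~\ref{i:many} holds by Proposition~\ref{p:count}. The two are incompatible because, by Lemma~\ref{l:normal}, the free frame on an infinite cardinal $\theta$ has at most $2^\theta$ elements.

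If the infinite powers of $S$ are reflexive then, by Lemma~\ref{l:reflexive}, $S$ is self-coding and $L(\theta)$ embeds into $\{0,1\}^\theta$ for all infinite $\theta$. This excludes~\ref{i:many}.
\end{proof}

\begin{theorem}[$\AC$]\label{t:main}
A category is equivalent to $\Loc$ if, and only if, it has an object $S$ such that:
\begin{enumerate}[label=\textup{(\textbf{L\arabic*})}]
\item\label{L1} $S$ is an algebraic cogenerator;
\item\label{L2} $S$ has exactly three endomorphisms;
\item\label{L3} every infinite power of $S$ is reflexive.
\end{enumerate}
The equivalence can be chosen so as to send $S$ to the Sierpi\'nski locale.
\end{theorem}

\begin{proof}
The locale $\Si$ satisfies~\ref{L1} and~\ref{L3} by Example~\ref{ex:loc}, and $O\Si$ has three elements. Conversely, by Theorem~\ref{t:gap} and its proof,~\ref{L2} and~\ref{L3} make $S$ a finitary complete self-coding interval with $A\cong\Omega$. Now apply Proposition~\ref{p:free}.
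\end{proof}

\subsection{Independence of the axioms}
We continue to assume the axiom of choice. The category of sober spaces satisfies~\ref{L2} and~\ref{L3} (cf.\ Section~\ref{s:spaces}) but, unlike $\Loc$, is well-pointed. So~\ref{L1} cannot be dropped.

\begin{example}
Axiom~\ref{L2} cannot be replaced by the requirement that $S$ have two points. Let $\C$ be the category of locales with an involution, and let $S$ be $\Si\times\Si$ with the involution exchanging the factors. Then $\C(X,S)\cong OX$ and $\C(S^I\times X,S)\cong(OX)[I+I]$, so~\ref{L1} and~\ref{L3} hold as in Example~\ref{ex:loc}, and $S$ has two points. The free two-element orbit is a non-terminal object of $\C$ with exactly two regular subobjects. There is no such object in $\Loc$.
\end{example}

Concerning~\ref{L3}, note that $\Si$ is the only locale satisfying~\ref{L1} and~\ref{L2}. Indeed, such a locale is injective with respect to sublocale inclusions, hence a retract of a power of $\Si$, hence a continuous lattice~\cite{Scott1972}, and it must have two elements. So a category in which~\ref{L1} and~\ref{L2} hold, but Theorem~\ref{t:gap}\ref{i:free} fails, is not equivalent to $\Loc$. One such category is the opposite of that of bounded distributive lattices. Here is one in which $S$ is self-coding.

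\begin{example}\label{ex:kappa}
Let $\kappa$ be an uncountable regular cardinal, and call a set \emph{small} if it has fewer than $\kappa$ elements. Let $L(I)$ consist of the monotone maps $f\colon\P(I)\to\{0,1\}$ such that $f(a)=1$ implies $f(a')=1$ for some small $a'\subseteq a$. These maps include the projections and are closed under substitution, so they form a monad on $\Set$. Let $\C$ be the opposite of its category of algebras, and $S$ the free algebra on one generator. Then~\ref{L1} and~\ref{L2} hold. Each set $I$ is coded by the set $K$ of its small subsets, with
\[
\hat h_a(y)\coloneqq h(a,y)\quad\text{and}\quad u(x,b)\coloneqq\bigvee_{a\in K}\Big(b_a\wedge\bigwedge_{i\in a}x_i\Big).
\]
In particular, arbitrarily large sets are coded by themselves. However, $S$ has both countable joins and countable meets, so Theorem~\ref{t:gap}\ref{i:free} fails.
\end{example}

\section{A constructive characterisation}\label{s:constructive}

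The arguments with ordinals used above are not available in a general topos. In this section we take the complete interval structure as given, and replace the counting argument with one based on symmetry. A permutation $\sigma$ of a set $I$ acts entrywise on $I^*$, and acts on $L(I)$ by $(\sigma f)(x)\coloneqq f((x_{\sigma(i)})_{i\in I})$.

\begin{definition}
A \emph{symmetric coding} of $I$ is a coding of $I$ by $I^*$ such that
\[
\code{\sigma f}_{\sigma w}=\code{f}_w
\]
for all permutations $\sigma$ of $I$, all $f\in L(I)$ and all $w\in I^*$.
\end{definition}

\begin{example}\label{ex:symmetric}
The codings $\code{f}_w=f(\chi_{|w|})$ of Example~\ref{ex:loc} are symmetric.
\end{example}

Constructively, a set may have very few permutations. The next lemma embeds it in one that has enough of them.

\begin{lemma}\label{l:perm}
For every set $I$ there are a set $J$, an injection $\iota\colon I\to J$ and a family $(\sigma_v)_{v\in I^*}$ of permutations of $J$ such that:
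\begin{enumerate}[label=\textup{(}\alph*\textup{)}]
\item\label{i:fix} every $w\in J^*$ is fixed by some $\sigma_v$;
\item\label{i:move} if $\sigma_v(\iota(i))=\iota(i')$, then $i=i'$ and $i\in|v|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G$ be the free abelian group on generators $(e_v)_{v\in I^*}$ and, for $i\in I$, let $G_i$ be the subgroup generated by $\{e_v\mid i\in|v|\}$. Define
\[
J\coloneqq\coprod_{i\in I}G/G_i,\qquad\iota(i)\coloneqq(i,[0]),\qquad\sigma_v(i,[g])\coloneqq(i,[g+e_v]).
\]
If $i\in|v|$, then $\sigma_v$ fixes every $(i,[g])$. So~\ref{i:fix} holds, with $v$ the list of first coordinates of $w$.

Under the hypothesis of~\ref{i:move} we have $i=i'$ and $e_v\in G_i$, say $e_v=\sum_{k=1}^n c_ke_{v_k}$ with $c_k\in\mathbb Z$ and $i\in|v_k|$. The set $I^*$ is the filtered colimit of the finite cardinals mapping to it, and the free abelian group functor preserves this colimit. So there are a finite cardinal $m$, a map $m\to I^*$, and elements $t,t_1,\dots,t_n\in m$ lying over $v,v_1,\dots,v_n$ such that $e_t=\sum_k c_ke_{t_k}$ in $\mathbb Z^m$. Equality in $m$ is decidable, so comparing coefficients gives $t=t_k$ for some $k$. Hence $v=v_k$ and $i\in|v|$.
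\end{proof}

\begin{proposition}\label{p:symmetric}
Let $S$ be a complete interval such that every set admits a symmetric coding. Then $S$ is finitary.
\end{proposition}

\begin{proof}
Let $f\in L(I)$. Take $J$, $\iota$ and $\sigma_v$ as in Lemma~\ref{l:perm}, and fix a symmetric coding of $J$. In $L(J)$, consider
\[
g(y)\coloneqq f((y_{\iota(i)})_{i\in I})\quad\text{and}\quad h\coloneqq\bigvee_{v\in I^*}\sigma_vg.
\]
For each $w\in J^*$ there is $v$ with $\sigma_vw=w$, and so
\[
\code{g}_w=\code{\sigma_vg}_{\sigma_vw}=\code{\sigma_vg}_w\leq\code{h}_w.
\]
Thus $g\leq h$ by Proposition~\ref{p:phoa}\ref{i:codes}.

Now substitute for each $y_j$ the operation $z_j\coloneqq\bigvee\{x_{i'}\mid\iota(i')=j\}\in L(I)$. As $\iota$ is injective, $z_{\iota(i)}=x_i$. By Lemma~\ref{l:perm}\ref{i:move}, $z_{\sigma_v(\iota(i))}\leq\tv{i\in|v|}\wedge x_i$. Therefore
\[
f(x)=g(z)\leq h(z)=\bigvee_v f\big((z_{\sigma_v(\iota(i))})_{i\in I}\big)\leq\bigvee_v f(\chi_{|v|}\wedge x)=f^\flat(x).\qedhere
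\]
\end{proof}

\begin{theorem}\label{t:constructive}
The following statements are equivalent for an object $S$ of a category $\C$:
\begin{enumerate}[label=\textup{(}\arabic*\textup{)}]
\item\label{i:slice} There are a locale $B$ and an equivalence $\C\simeq\Loc/B$ sending $S$ to $B\times\Si$.
\item\label{i:axioms} $S$ is an algebraic cogenerator, it carries the structure of a complete interval, and every set admits a symmetric coding.
\end{enumerate}
In that case, $OB\cong\C(\one,S)$. In particular, a category is equivalent to $\Loc$ if, and only if, it has an object $S$ as in~\ref{i:axioms} for which the frame homomorphism $\Omega\to\C(\one,S)$ is bijective.
\end{theorem}

\begin{proof}
For \ref{i:slice} $\Rightarrow$ \ref{i:axioms}, see Examples~\ref{ex:loc}, \ref{ex:interval} and~\ref{ex:symmetric}. The converse, together with the description of $B$, follows from Propositions~\ref{p:symmetric} and~\ref{p:free}.
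\end{proof}

\begin{remark}
Assuming choice, it suffices in Theorem~\ref{t:constructive} that each $I$ be coded by $I^*$, symmetrically or not. Indeed, $L(\theta)$ then has at most $2^\theta$ elements for all infinite $\theta$ not smaller than the cardinality of $A$, so $S$ is finitary by Proposition~\ref{p:count}.
\end{remark}

Without choice, symmetry is needed even if the logic is classical. The next example takes from nominal domain theory~\cite{TW,LP} the idea of treating orbit-finite sets as finite.

\begin{example}\label{ex:fraenkel}
Work in the basic Fraenkel model, with set of atoms $\mathbb A$. For a finite $E\subseteq\mathbb A$, let $\Fix(E)$ be the group of permutations fixing $E$ pointwise. A set is \emph{orbit-finite} if it is a finite union of $\Fix(E)$-orbits for some, equivalently any, finite $E$ supporting it. Define $L$ as in Example~\ref{ex:kappa}, with ``small'' meaning orbit-finite.

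To check closure under substitution, suppose $g_j(a)=1$ for all $j$ in a small set $b$. Let $E$ support all these data. For one $j$ in each of the finitely many $\Fix(E)$-orbits of $b$, pick a small $a_j\subseteq a$ with $g_j(a_j)=1$. The union $a'$ of the $\Fix(E)$-translates of these sets is a small subset of $a$, and $g_j(a')=1$ for all $j\in b$, as required. We obtain an algebraic cogenerator $S$ which is a complete interval with three endomorphisms. It is not finitary, since it has an $\mathbb A$-ary meet.

Nevertheless, each set $I$ is coded by $I^*$. By the formulas of Example~\ref{ex:kappa}, it is enough to map a subset of $I^*$ onto the set of small subsets of $I$. Let $E$ support $I$. If $E$ supports every element of $I$, the small subsets are finite and we are done. Otherwise, each atom outside $E$ is the only atom outside $E$ common to the least supports of two suitable elements of $I$. So a subset of $I^2$ maps onto $\mathbb A\setminus E$. Every small subset of $I$ has the form $\Fix(E\cup E')\cdot F$ with $E'\subseteq\mathbb A\setminus E$ and $F\subseteq I$ finite, and is thus described by a pair of lists in $I$. As $I$ has two distinct elements, $I^*\times I^*$ embeds into $I^*$.
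\end{example}

\section{The case of continuous lattices and sober spaces}\label{s:spaces}

Theorem~\ref{t:gap} concerns only the powers of $S$. By varying the way in which the other objects are built from these powers, we obtain further characterisations. We assume the axiom of choice, and write $\Si$ also for the Sierpi\'nski space. The topology of $\Si^I$ is the free frame on $I$. By Scott's results~\cite{Scott1972}, the retracts of the spaces $\Si^I$ are precisely the continuous lattices with their Scott topologies, and they are closed under exponentials in the category of spaces. The infinite powers of $\Si$ are reflexive there, by the formulas of Example~\ref{ex:loc}.

\begin{corollary}[$\AC$]
A category $\C$ is equivalent to the category of continuous lattices and Scott-continuous maps if, and only if, idempotents split in $\C$ and there is an object $S$, admitting all powers and satisfying~\ref{L2} and~\ref{L3}, such that every object is a retract of a power of $S$.
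\end{corollary}

\begin{proof}
Necessity was just recalled. Conversely, by Theorem~\ref{t:gap}, the full subcategory of powers of $S$ is equivalent to that of powers of $\Si$. The two categories in the statement are their idempotent completions.
\end{proof}

Recall that a category is \emph{well-pointed} if $\C(\one,-)$ is faithful. The next result replaces the exactness of $\C^\op$, implicit in~\ref{L1}, with this property.

\begin{corollary}[$\AC$]
A category $\C$ is equivalent to the category of sober spaces if, and only if, it is complete and well-pointed and has an object $S$ satisfying~\ref{L2} and~\ref{L3}, such that $S$ is injective with respect to regular monomorphisms and every object admits a regular monomorphism into a power of $S$.
\end{corollary}

\begin{proof}
The sober spaces are exactly the equalisers of pairs of maps between powers of $\Si$: they are closed under limits of spaces, and a presentation of the frame of opens of a sober space exhibits it as such an equaliser. Since $\Si$ is injective with respect to subspace inclusions, the conditions are necessary.

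Conversely, make $S$ a complete interval as in Theorem~\ref{t:gap}\ref{i:free}. For $X\in\C$, equip $\pts X\coloneqq\C(\one,X)$ with the open sets $\{p\mid f\cdot p=1\}$, where $f\in\C(X,S)$. These form a topology by Lemma~\ref{l:frames}, and they determine $f$ because $\C$ is well-pointed. By Theorem~\ref{t:gap}, $\pts(S^I)\cong\Si^I$. So the functor $\pts$ is bijective on morphisms into powers of $S$.

Moreover, $\pts$ preserves equalisers: it does so on underlying sets, and the injectivity of $S$ ensures that they carry the subspace topology. Every object of $\C$ is the equaliser of a pair $S^I\rightrightarrows S^J$, so $\pts$ is fully faithful and takes values in sober spaces. Finally, every pair $\Si^I\rightrightarrows\Si^J$ comes from a pair in $\C$, so every sober space lies in the essential image of $\pts$.
\end{proof}

\end{document}
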